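\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label=(\alph*),ref=(\alph*)}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\mc}{\mathcal}
\newcommand{\trans}{^\top}
\newcommand{\xx}{{\bf x}}
\newcommand{\yy}{{\bf y}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\cl}{cl}
\let\epsilon\varepsilon

\begin{document}
\title[Spectra of random graphs]{Random graphs realise every spectrum below the edge bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C50, 05C80, 15A18, 15A29}
\keywords{Symmetric matrix; Inverse eigenvalue problem; Strong spectral property; Random graph; Minimal number of distinct eigenvalues}

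\begin{abstract}
We solve the inverse eigenvalue problem for the random graph $G(n,p)$ asymptotically, for matrices with the strong spectral property and all $p\ge C\log n/n$. With high probability, every spectrum whose multiplicities satisfy $\sum m_i^2\le(1-\epsilon)pn^2$ is realised by such a matrix, and no spectrum with $\sum m_i^2\ge(1+\epsilon)pn^2$ is. In particular, almost every graph is the graph of a symmetric matrix with only three distinct eigenvalues, and two suffice for every fixed $p>1/2$.
\end{abstract}

\maketitle

\section{Introduction}

To a simple graph $G$ of order $n$ one associates the set $S(G)$ of real symmetric $n\times n$ matrices whose nonzero off-diagonal entries lie exactly at the edges of $G$. The \emph{inverse eigenvalue problem for graphs (IEP-G)} asks which multisets $\sigma$ of $n$ real numbers are spectra of matrices in $S(G)$. Complete answers are confined to small graphs and special families; see \cite{HLS}. The same is true of $q(G)$, the least number of distinct eigenvalues of a matrix in $S(G)$.

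The main existence theorems for arbitrary graphs concern two extremes. At one extreme no eigenvalue is repeated. Here Levene, Oblak and \v Smigoc, strengthening a result of Monfared and Shader \cite{MS}, proved the following.

\begin{theorem}\label{thm:LOS}
{\rm\cite[Theorem~2.4]{LOS}}
Let $H$ be a connected graph of order $k$, let $\Lambda$ be a $k\times k$ diagonal matrix with distinct diagonal entries, and let $\mc Y$ be a finite set of nonzero vectors in $\bR^k$. Then some orthogonal matrix $U$ satisfies $U\Lambda U\trans\in S(H)$ and maps each $\yy\in\mc Y$ to a vector with no zero entry.
\end{theorem}

At the other extreme only one eigenvalue is prescribed. Its multiplicity can be as large as the connectivity of $G$, by a theorem of Lov\'asz, Saks and Schrijver \cite{LSS}, and even as large as the minimum degree, by a theorem of Hall \cite{Hall}. Hall, Hogben, Martin and Shader \cite{HHMS} studied this problem for the random graph $G(n,p)$ with $p$ fixed, and obtained one eigenvalue of multiplicity $(p-o(1))n$.

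Constructions with several large multiplicities have relied on special structure. For example, $q(G)=2$ if $G$ is the join of two connected graphs whose orders differ by at most two \cite[Theorem~3.4]{LOS}, or if $G$ has at most $\lfloor n/2\rfloor-1$ non-edges \cite{BFFNRT}. In this paper we ask what happens for a typical graph.

A matrix $A\in S(G)$ has the \emph{strong spectral property} (the \emph{SSP}) if no nonzero symmetric matrix commuting with $A$ vanishes on the diagonal and at all edges of $G$. We then call its spectrum \emph{strongly realisable} for $G$. The SSP was introduced in \cite{SSP}, and owes its central role in the IEP-G to the next result.

\begin{theorem}\label{thm:super}
{\rm\cite[Theorem~10]{SSP}}
A multiset which is strongly realisable for a spanning subgraph of $G$ is strongly realisable for $G$.
\end{theorem}

If $A$ has multiplicities $m_1,\dots,m_q$, then the symmetric matrices commuting with $A$ form a space of dimension $\sum\binom{m_i+1}2$. The SSP forces this dimension to be at most $n+|E(G)|$, which is the \emph{edge bound} of \cite{SSP}:
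\begin{equation}\label{eq:edge}
\sum_i m_i^2\le 2|E(G)|+n.
\end{equation}
Our main result is Theorem~\ref{thm:main} below, which shows that for random graphs this is asymptotically the only obstruction. For every $\epsilon>0$ there is a constant $C$ so that, if $p\ge C\log n/n$, then with high probability \emph{every} multiset with
\[
\sum_i m_i^2\le(1-\epsilon)pn^2
\]
is strongly realisable for $G(n,p)$. The values of the eigenvalues and the order of the multiplicities play no role. The range of $p$ is optimal up to the value of $C$.

Applications are given in Section~\ref{sec:app}. We show that $q(G(n,p))\le\lceil(1+\epsilon)/p\rceil$ with high probability. Thus almost all graphs have $q(G)\le3$, and $q=2$ survives the random deletion of nearly half the edges of $K_n$. We know of no earlier bound on $q(G)$, independent of $n$, that holds for almost all graphs. We do not claim that \eqref{eq:edge} limits matrices without the SSP; see Remark~\ref{rem:open}.

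The proof divides the graph and the spectrum into small blocks and perturbs a direct sum. This step follows the Matrix Liberation Lemma of \cite{minors} and its use for direct sums by Lin, Oblak and \v Smigoc \cite{lib}. The difficulty is that nearly every edge between two blocks must impose an independent condition. For dense graphs the blocks are cliques, and we adapt the symmetry argument by which Kudekar et al.\ \cite{KKMPSU} showed that Reed--Muller codes achieve capacity on erasure channels. For sparse graphs the blocks are clique minors, inside which we move eigenvalues by an algebraic form of Theorem~\ref{thm:LOS}.

\bigskip
Our notation is as follows. We write $[n]=\{1,\dots,n\}$, and $G[Q]$ for the subgraph induced by $Q$. For disjoint vertex sets $Q,Q'$, we view the set $E(Q,Q')$ of edges between them as a subset of $Q\times Q'$. If $\lambda$ has multiplicity $a_\lambda$ in $\sigma$ and $b_\lambda$ in $\tau$, then $\ip\sigma\tau:=\sum_\lambda a_\lambda b_\lambda$. The distinct elements of a multiset are its \emph{values}. The set of symmetric matrices with spectrum $\sigma$ is $\mc E_\sigma$, and the space of symmetric matrices vanishing at the non-edges of $G$ is $\overline S(G)$. Matrices and their direct sums are indexed by vertices. In $G(n,p)$ each edge is present independently with probability $p$, and \emph{with high probability} means with probability tending to $1$ as $n\to\infty$.

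\section{Realisability of direct sums}

We work in the real algebraic set $\mc Z(G,\sigma):=\overline S(G)\cap\mc E_\sigma$. The words \emph{open}, \emph{irreducible} and \emph{component} refer to the Zariski topology; irreducible sets need not be closed, and components are irreducible components. Products and polynomial images of irreducible sets are irreducible. In particular $\mc E_\sigma$, an orbit of $SO(n)$, is irreducible and nonsingular. A property is \emph{generic} on an irreducible set if it holds on a non-empty open subset. Finitely many generic properties hold simultaneously at a generic point.

Call $A\in\mc Z(G,\sigma)$ \emph{$G$-regular} if no nonzero symmetric matrix commuting with $A$ vanishes on the diagonal and at all edges of $G$. (This is the SSP with respect to $G$ of \cite{lib}.) The condition is open, and it says that $\overline S(G)$ and $\mc E_\sigma$ meet transversally at $A$ \cite{SSP}. So $A$ is then a nonsingular point of $\mc Z(G,\sigma)$, at which the codimension in $\mc E_\sigma$ is the number of non-edges of $G$. Hence (see \cite[Section~3.3]{BCR}):
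\begin{quote}
\emph{a $G$-regular matrix lies on exactly one component of $\mc Z(G,\sigma)$, and this component contains every irreducible subset of $\mc Z(G,\sigma)$ through that matrix.}
\end{quote}
We use this repeatedly. A \emph{family} for $(G,\sigma)$ is an irreducible subset of $\mc Z(G,\sigma)$ which contains a matrix in $S(G)$ with the SSP. Our first lemma is a version of the Matrix Liberation Lemma.

\begin{lemma}\label{lem:lib}
Let $\mc V\subseteq\mc Z(G,\sigma)$ be irreducible and contain a $G$-regular matrix. Suppose that for each edge $e$, some matrix in $\mc V$ either has a nonzero entry at $e$ or is $(G-e)$-regular. Then the component containing $\mc V$ is a family.
\end{lemma}

\begin{proof}
Let $\mc W$ be this component. If $A\in\mc V$ is $(G-e)$-regular, then it is $G$-regular, and near $A$ the set $\mc W$ is a manifold of larger dimension than $\mc Z(G-e,\sigma)$. So in both cases the entry at $e$ does not vanish identically on $\mc W$. A generic member of $\mc W$ therefore lies in $S(G)$ and is $G$-regular.
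\end{proof}

Let $A$ and $B$ be symmetric matrices indexed by $Q$ and $Q'$. A set $F\subseteq Q\times Q'$ \emph{separates} $A$ and $B$ if $X=0$ is the only matrix which satisfies $AX=XB$ and vanishes on $F$. This is an open condition on $(A,B)$. We say that $F$ separates two irreducible sets $\mc V$ and $\mc V'$ if it separates some pair in $\mc V\times\mc V'$, and hence a generic pair.

\begin{lemma}\label{lem:sum}
Let $Q_1,\dots,Q_t$ partition $V(G)$, let $\sigma$ be the union of the multisets $\sigma_i$, and let $\mc V_i\subseteq\mc Z(G[Q_i],\sigma_i)$ be irreducible.
\begin{enumerate}
\item If each $\mc V_i$ contains a $G[Q_i]$-regular matrix, and $E(Q_i,Q_j)$ separates $\mc V_i$ and $\mc V_j$ for all $i<j$, then a generic member of $\bigoplus\mc V_i$ is $G$-regular.
\item If each $\mc V_i$ is a family, and $E(Q_i,Q_j)\setminus\{e\}$ separates $\mc V_i$ and $\mc V_j$ for all $i<j$ and $e\in Q_i\times Q_j$, then $\bigoplus\mc V_i$ is contained in a family for $(G,\sigma)$. In particular, $\sigma$ is strongly realisable for $G$.
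\end{enumerate}
\end{lemma}

\begin{proof}
A block matrix $(X_{ij})$ commutes with $\bigoplus A_i$ exactly when $A_iX_{ij}=X_{ij}A_j$ for all $i,j$. This gives (a). For (b), apply (a) to $G$ and to $G-e$ for each edge $e$ between two parts, and use Lemma~\ref{lem:lib}.
\end{proof}

The next lemma is the form of Theorem~\ref{thm:LOS} that we need. For paths, the component it describes is Tomei's isospectral manifold \cite{Tomei}.

\begin{lemma}\label{lem:conn}
Let $H$ be connected and let $\sigma$ consist of $|V(H)|$ distinct numbers. A single component $\mc V(H,\sigma)$ of $\mc Z(H,\sigma)$ contains all diagonal matrices in $\mc E_\sigma$. Its generic member lies in $S(H)$, is $H$-regular, and has eigenvectors with no zero entry.
\end{lemma}

\begin{proof}
A diagonal matrix $\Lambda\in\mc E_\sigma$ is $H$-regular. Given an edge $uv$, the conjugates of $\Lambda$ by rotations of the $uv$-plane form an irreducible subset of $\mc Z(H,\sigma)$. This subset contains matrices with a nonzero entry at $uv$, and also the matrix obtained from $\Lambda$ by exchanging the entries at $u$ and $v$. Such exchanges generate all permutations, so one component contains all these subsets. Finally, the $(v,v)$ entry of the spectral projection for $\lambda$ is a polynomial function on $\mc E_\sigma$, and it equals $1$ at a suitable diagonal matrix.
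\end{proof}

The last two lemmas of this section divide the spectrum and the graph into blocks.

\begin{lemma}\label{lem:split}
For each $\eta>0$ there is $K_0$ with the following property. Let $n\ge2$ be the sum of $s_1,\dots,s_t\in\{s,s+1\}$, where $s\ge1$, and let $R\ge K_0\log n$. Every multiset $\sigma$ of size $n$ with $\ip\sigma\sigma\le Rt^2$ is a union of multisets $\sigma_i$ of sizes $s_i$ such that
\[
\ip{\sigma_i}{\sigma_j}\le(1+\eta)R\quad(i\ne j),\qquad \ip{\sigma_i}{\sigma_i}-s_i\le(1+\eta)R.
\]
\end{lemma}

\begin{proof}
List $\sigma$ in increasing order, and cut the list into $s$ rows of length $t$ and a remainder. Give one element of the remainder to each part of size $s+1$. Distribute each row among the parts by an independent uniformly random bijection. A value of multiplicity $m_\lambda$ then occurs at most $m_\lambda/t+2$ times in each part.

Choose an integer $k$ with $(1+2/k)^2\le1+\eta/2$, and call $\lambda$ \emph{light} if $m_\lambda<kt$. Fix $i$ and $j$, possibly equal. A value which is not light contributes at most $(1+\eta/2)m_\lambda^2/t^2$ to the quantity to be bounded. The light values contribute at most $2(k+2)+\sum I_{r,r'}$. Here $I_{r,r'}$ indicates that part $i$ receives from row $r$ the same light value as part $j$ receives from row $r'$, and the terms with $r=r'$ are omitted if $i=j$.

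If $\lambda$ occurs $m_{\lambda,r}$ times in row $r$, then $\bE I_{r,r'}\le\sum_{\rm light}m_{\lambda,r}m_{\lambda,r'}/t^2$. So $\sum I_{r,r'}$ has mean at most $\sum_{\rm light}m_\lambda^2/t^2\le R$. Only terms with $|r-r'|\le k$ can be nonzero. Grouping them by $r-r'$ and by $r$ modulo $k+1$ gives a bounded number of sums of independent indicators. By Chernoff's inequality, $\sum I_{r,r'}$ exceeds its mean by $\eta R/4$ with probability $O(e^{-cR})$, where the constants depend only on $\eta$. For large $K_0$, a union bound over $i$ and $j$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:layers}
Fix $c>0$. Let $W_1,\dots,W_g$ be disjoint sets with $g\le t$ and $|W_1|=\dots=|W_{g-1}|=t\ge|W_g|$. Join pairs of their elements independently, each with probability at least $\pi$, where $\pi^h\ge t^{c-1}$. With probability tending to $1$ as $t\to\infty$, the elements can be partitioned into $t$ sequences $(w_1,w_2,\dots)$ of length $g-1$ or $g$, with $w_j\in W_j$, in which $w_i$ and $w_j$ are joined whenever $0<|i-j|\le h$.
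\end{lemma}

\begin{proof}
Suppose the sequences have been built on $W_1,\dots,W_{j-1}$. For each sequence and each $w\in W_j$, reveal only whether $w$ is joined to all of the last $\min\{h,j-1\}$ terms. These events depend on disjoint sets of unexamined pairs, and each has probability at least $t^{c-1}$. They define a random bipartite graph. By Hall's theorem, the probability that it has no matching covering $W_j$ is at most $2\sum_{k\ge1}(t^2e^{-t^c/2})^k=o(1/t)$. Use such a matching to extend the sequences.
\end{proof}

\section{Realisability for dense random graphs}\label{sec:dense}

Throughout this section $p\in(0,1)$ is fixed, $s_1,s_2\in\{s,s+1\}$, $\Omega=[s_1]\times[s_2]$ and $N=s_1s_2$. We write $F_x$ for a random subset of $\Omega$ containing each element independently with probability $x$.

We use an inequality of Talagrand \cite[Corollary~1.2]{Tal}. Let $f(x)$ be the probability that $F_x$ belongs to a given increasing event. If each element is pivotal for that event with probability at most $\iota$, then
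\begin{equation}\label{eq:tal}
f'(x)\ge c_0f(x)(1-f(x))\log(1/\iota),
\end{equation}
where $c_0>0$ is an absolute constant. The first two paragraphs of the next proof adapt the argument of \cite{KKMPSU}.

\begin{lemma}\label{lem:matroid}
For $\delta,\beta>0$ there is $c>0$ so that the following holds for all large $s$. If a matroid on $\Omega$ is invariant under row and column permutations and has rank $d\le(p-3\delta)N$, then $|\Omega\setminus\cl(F_p)|\le\beta N$ with probability at least $1-e^{-cN}$.
\end{lemma}

\begin{proof}
Let $r$ be the rank function, and let $f(x)$ be the probability that $e\in\cl(F_x\setminus\{e\})$. By symmetry this does not depend on $e\in\Omega$, so
\begin{equation}\label{eq:area}
\frac{d}{dx}\,\bE r(F_x)=N(1-f(x)).
\end{equation}
Thus $\int_0^1(1-f)=d/N$. Since $f$ is increasing, $(p-2\delta)(1-f(p-2\delta))\le p-3\delta$, and so $f(p-2\delta)\ge\delta$.

By Bessel's inequality, the squares of the pivotal probabilities of an increasing event sum to at most $1/(x(1-x))$. For our event these probabilities are constant on the orbits of the stabiliser of $e$, and each orbit in $\Omega\setminus\{e\}$ has at least $s-1$ elements. So \eqref{eq:tal} holds on $[p-2\delta,p-\delta]$ with $\iota=O(s^{-1/2})$. Hence, for any fixed $\eta>0$ and large $s$, we have $f(p-\delta)\ge1-\eta$. Integrating \eqref{eq:area} over $[p-\delta,1]$ gives $\bE r(F_{p-\delta})\ge d-\eta N$.

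By the bounded differences inequality, $r(F_{p-\delta})\ge d-2\eta N$ with probability at least $1-e^{-2\eta^2N}$. Fix such an outcome. Every flat containing $F_{p-\delta}$ is spanned by this set and at most $2\eta N$ further elements. If $\eta$ is small enough, there are therefore at most $e^{\delta\beta N/2}$ such flats. We may couple so that $F_p\supseteq F_{p-\delta}\cup F'$, where $F'$ is an independent copy of $F_\delta$. A given flat missing more than $\beta N$ elements contains $F'$ with probability at most $e^{-\delta\beta N}$. A union bound finishes the proof.
\end{proof}

The few positions outside the closure are handled deterministically.

\begin{lemma}\label{lem:clean}
Let $k\ge1$, and let $\sigma,\tau$ be multisets of sizes $s_1,s_2$ with all multiplicities at most $s-2k$. Let $Z\subseteq\Omega$ with $|Z|\le k^2$. Then $\Omega\setminus Z$ separates $\mc E_\sigma$ and $\mc E_\tau$ if either
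\begin{enumerate}
\item any two values of $\sigma$ have total multiplicity at most $s-k$; or
\item every column of $\Omega$ has at least $2k$ positions outside $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bound on the multiplicities lets us greedily take $k$ disjoint pairs of unequal elements from $\sigma$, and likewise from $\tau$. A generic $A\in\mc E_\sigma$ has the following properties for every $k$-set $S\subseteq[s_1]$.
\begin{enumerate}[label=(\roman*)]
\item The submatrix $A[T,S]$ is nonsingular for every $k$-set $T$ disjoint from $S$.
\item In case (a), no nonzero vector supported on $S$ is annihilated by a matrix $(A-\lambda I)(A-\mu I)$ with $\lambda,\mu\in\tau$.
\end{enumerate}
Indeed, these are finitely many open conditions. An instance of (i) holds for a direct sum of $1\times1$ blocks and $k$ non-diagonal $2\times2$ blocks matching $S$ to $T$. An instance of (ii) holds for a diagonal matrix with neither $\lambda$ nor $\mu$ on $S$. Fix a generic $A$.

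Call a column \emph{heavy} if it contains more than $k$ elements of $Z$. There are at most $k$ heavy columns, so we can pair each with its own non-heavy column. Choose $B\in\mc E_\tau$ to be a direct sum of non-diagonal $2\times2$ blocks on these pairs and $1\times1$ blocks elsewhere. Suppose that $AX=XB$ and that $X$ is supported on $Z$.

An unpaired column $\xx$ of $X$ is supported on a $k$-set $S$, and $A\xx$ is a multiple of $\xx$. Since $s_1\ge2k$, (i) gives $\xx=0$. Next let $\xx,\yy$ be paired columns of $X$, where $\xx$ is the non-heavy one, supported on a $k$-set $S$. If their block in $B$ has eigenvalues $\lambda,\mu$, then
\[
(A-\lambda I)(A-\mu I)\xx=0\quad\text{and}\quad A\xx=b\xx+b'\yy\quad\text{with }b'\ne0.
\]
In case (a), $\xx=0$ by (ii). In case (b), $\yy$ and hence $A\xx$ vanish at $k$ positions outside $S$, so $\xx=0$ by (i). In both cases $\yy=0$ follows.
\end{proof}

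\begin{proposition}\label{prop:dense}
Fix $p,\epsilon\in(0,1)$. With high probability, every multiset $\sigma$ of size $n$ with $\ip\sigma\sigma\le(1-\epsilon)pn^2$ is strongly realisable for $G=G(n,p)$.
\end{proposition}

\begin{proof}
Choose $\alpha>0$ with $\alpha\log(1/p)<1$. If $p>1/2$, we can and do also require $\alpha\log(1/(1-p))>1$. Put $s=\lfloor\alpha\log n\rfloor$, $t=\lfloor n/s\rfloor$ and $\delta=\epsilon p/6$.

Call $F\subseteq\Omega$ \emph{good} if $F\setminus\{e\}$ separates $\mc E_{\tau_1}$ and $\mc E_{\tau_2}$ for all $e\in\Omega$ and all multisets $\tau_i$ of size $s_i$ with $\ip{\tau_i}{\tau_i}\le(p-3\delta)s^2$. This is an increasing property. We claim that
\begin{equation}\label{eq:good}
\Pr(F_p\text{ is not good})=o(n^{-2}).
\end{equation}

Given $\tau_1,\tau_2$, take diagonal matrices $\Lambda_i\in\mc E_{\tau_i}$ and let $\mc C=\{Y:\Lambda_1Y=Y\Lambda_2\}$. By the Cauchy--Schwarz inequality, $d:=\dim\mc C=\ip{\tau_1}{\tau_2}\le(p-3\delta)N$. For $F\subseteq\Omega$, let $r(F)$ be the maximum, over $U_i\in SO(s_i)$, of the rank of the linear map
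\[
\mc C\to\bR^F,\qquad Y\mapsto(U_1YU_2\trans)|_F.
\]
Then $F$ separates $\mc E_{\tau_1}$ and $\mc E_{\tau_2}$ if and only if $r(F)=d$. A generic pair $(U_1,U_2)$ attains all these maxima at once, so $r$ is the rank function of a matroid. Multiplying the $U_i$ on the left by signed permutation matrices shows that this matroid is invariant under row and column permutations. It depends only on which diagonal entries of $\Lambda_1\oplus\Lambda_2$ are equal, so only $e^{O(s\log s)}$ matroids arise.

Let $k=\lfloor\gamma s\rfloor$, where $\gamma>0$ is sufficiently small in terms of $p,\epsilon,\alpha$. Note that $F_p\setminus\{e\}$ is distributed as $F_p$ conditioned on $e\notin F_p$. By Lemma~\ref{lem:matroid} and a union bound, there is $c>0$ so that, with probability at least $1-e^{-cs^2}$, the set $Z=\Omega\setminus\cl(F_p\setminus\{e\})$ has size at most $k^2$ for every $e$ and every one of these matroids. We have $r(F_p\setminus\{e\})=r(\Omega\setminus Z)$, so it suffices to check that Lemma~\ref{lem:clean} applies.

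All multiplicities are at most $\sqrt p\,s\le s-2k$. If $p\le1/2$, then two multiplicities of $\tau_1$ sum to at most $\sqrt{2(p-3\delta)}\,s\le s-k$, so (a) holds. If $p>1/2$, then (b) or its transpose holds unless some row and some column each contain at most $2k$ elements of $F_p$. This has probability at most
\[
N\binom{2s+1}{4k}(1-p)^{2s-1-4k},
\]
which is $o(n^{-2})$ for small $\gamma$, by the choice of $\alpha$. This proves \eqref{eq:good}.

Now apply Lemma~\ref{lem:layers}, with $g=s+1$, $h=s$ and $\pi=p$, to partition $V(G)$ into cliques $Q_1,\dots,Q_t$ of size $s$ or $s+1$. Condition on everything revealed in its proof. The set $Q_i\times Q_j$ consists of unexamined pairs and of disjoint stars, at most two of each size. The stars are independent, and each is conditioned either to be complete in $G$ or not to be complete. The first kind of conditioning only makes $E(Q_i,Q_j)$ more likely to be good. The second kind increases the probability of any event by a factor of at most $\prod_{a\ge1}(1-p^a)^{-2}<\infty$ in total. By \eqref{eq:good}, with high probability all the sets $E(Q_i,Q_j)$ are good.

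Fix such a graph, and let $\sigma$ be given. Lemma~\ref{lem:split}, with $\eta=\epsilon/4$ and $R=(1-\epsilon)p(s+1)^2$, divides $\sigma$ into multisets $\sigma_i$ of size $|Q_i|$ with $\ip{\sigma_i}{\sigma_i}\le(p-3\delta)s^2$. Each $\sigma_i$ has at least two values, so a generic member of $\mc E_{\sigma_i}$ has no zero off-diagonal entry. Thus $\mc E_{\sigma_i}$ is a family for the clique $Q_i$, and Lemma~\ref{lem:sum}(b) applies.
\end{proof}

\section{Realisability for sparse random graphs}

When $p$ is small we replace cliques by clique minors. Throughout this section, $1/\eta\ge25$ and $\ell\ge2$ are integers, $\theta=\eta^4/18$, and the real number $\rho$ and the integer $h$ satisfy $0<\rho\le\theta^2$ and $\rho h\ge1/\eta$.

A \emph{block} is a graph $H$ whose vertex set is partitioned into \emph{segments} $S_1,\dots,S_h$ such that:
\begin{itemize}
\item each segment induces a connected graph of order $\ell$, except that $S_1$ may have $\ell+1$ vertices;
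\item any two segments are joined by a matching of size $\min\{\ell,h^2\}$.
\end{itemize}
A multiset $\sigma$ of size $|V(H)|$ is \emph{admissible} if $\ip\sigma\sigma-|\sigma|\le\rho h^2$. Its multiplicities are then at most $\theta h+1\le2\theta h\le h/2$, and fewer than $h^2$ of its values are repeated. An \emph{arrangement} of $\sigma$ is a partition into sets $\sigma^1,\dots,\sigma^h$, each without repeated elements, with $|\sigma^j|=|S_j|$. In the language of \cite{LOS}, this is a $0$-$1$ multiplicity matrix fitting the segments.

\begin{lemma}\label{lem:deal}
Let $\sigma$ be admissible. Suppose that all copies of some of its values have been assigned to segments, with at most one element in each segment. Then this assignment extends to an arrangement.
\end{lemma}

\begin{proof}
List $\sigma$ with equal elements consecutive and the assigned elements first. Cut the list into $\ell$ rounds of length $h$, and put the leftover element, if any, in $S_1$. Each round will give one element to each segment. Distribute the first round so as to extend the given assignment. In each later round, only the first and last values can occur outside that round. Their total multiplicity is at most $h$, so their copies in the round can be placed in distinct segments without creating a repetition. Place the rest of the round arbitrarily.
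\end{proof}

\begin{lemma}\label{lem:block}
Let $H$ be a block and $\sigma$ be admissible. There is a family $\mc W(H,\sigma)$ with the following property. Take any arrangement, and any partition of the segments into groups $P$ such that the sets $\sigma^j$ within each group are pairwise disjoint, with union $\sigma^P$. Then
\[
\bigoplus_P\mc V(H[P],\sigma^P)\subseteq\mc W(H,\sigma),
\]
where $H[P]$ is the connected graph induced by the segments in $P$.
\end{lemma}

\begin{proof}
For an arrangement, consider the irreducible set $\mc P=\bigoplus_j\mc V(H[S_j],\sigma^j)$. Two sets $\sigma^i,\sigma^j$ share at most $\min\{\ell,h^2\}$ values. So we can place them on $S_i$ and $S_j$ with each shared value at both ends of an edge of the matching. The resulting diagonal matrix $\Lambda$ is $H[S_i\cup S_j]$-regular. By Lemmas~\ref{lem:conn} and~\ref{lem:sum}(a), a generic member of $\mc P$ is $H$-regular. Hence $\mc P$ lies in a unique component of $\mc Z(H,\sigma)$.

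We claim that this component does not depend on the arrangement. By Ryser's theorem \cite{Ryser} on $0$-$1$ matrices with given row and column sums, any two arrangements are connected by a sequence of interchanges of some $\lambda\in\sigma^i\setminus\sigma^j$ with some $\mu\in\sigma^j\setminus\sigma^i$. For such an interchange, $\sigma^i$ and $\sigma^j$ share fewer than $\min\{\ell,h^2\}$ values. So $\Lambda$ may be chosen with $\lambda$ and $\mu$ at the ends of one further edge of the matching. Rotation in the plane of that edge takes $\Lambda$ to the diagonal matrix $\Lambda'$ with $\lambda$ and $\mu$ exchanged, and $\Lambda'$ is also $H[S_i\cup S_j]$-regular. Thus $\Lambda$ and $\Lambda'$ lie on the same component $\mc U$ of $\mc Z(H[S_i\cup S_j],\sigma^i\cup\sigma^j)$, where the union is taken with multiplicities. This component contains the part of $\mc P$ on $S_i\cup S_j$ both before and after the interchange. The direct sum of $\mc U$ with the remaining summands is irreducible and contains both versions of $\mc P$. The claim follows.

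Let $\mc W(H,\sigma)$ be this common component. Each $\mc V(H[P],\sigma^P)$ contains $\bigoplus_{S_j\in P}\mc V(H[S_j],\sigma^j)$, because the latter is irreducible and contains a diagonal matrix with distinct entries. So the direct sum in the statement is an irreducible set containing $\mc P$, and it lies in $\mc W(H,\sigma)$.

It remains to verify the hypothesis of Lemma~\ref{lem:lib}. Edges inside a segment are covered by Lemma~\ref{lem:conn}. Let $e$ join $S_i$ to $S_j$. Lemma~\ref{lem:deal}, applied to two values, gives an arrangement in which neither of $\sigma^i,\sigma^j$ contains the other. The matching then has an edge to spare, so the first paragraph shows that a generic member of $\mc P$ is $(H-e)$-regular.
\end{proof}

Let $H,H'$ be blocks and $F\subseteq V(H)\times V(H')$. A segment $S$ of $H$ and a segment $S'$ of $H'$ are \emph{neighbours} if $F$ meets $S\times S'$.

\begin{lemma}\label{lem:pair}
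Let $\sigma,\tau$ be admissible for $H,H'$, with $\ip\sigma\tau\le(1-20\eta)\rho h^2$. Suppose that for all sets $I,J$ of at least $\eta h$ segments of $H,H'$ respectively, at least $(1-4\eta)\rho|I||J|$ pairs in $I\times J$ are neighbours. Then $F$ separates $\mc W(H,\sigma)$ and $\mc W(H',\tau)$.
\end{lemma}

\begin{proof}
Let $a_\lambda,b_\lambda$ be the multiplicities in $\sigma,\tau$. Give each copy of $\lambda$ in $\tau$ the weight $a_\lambda+b_\lambda-1\le4\theta h$. The total weight is at most $2\rho h^2$. List $\tau$ by decreasing weight, with equal elements consecutive, and deal it cyclically to the segments of $H'$, which we identify with $[h]$. This gives an arrangement $\tau^1,\dots,\tau^h$. Put
\[
w_j=\sum_{\lambda\in\tau^j}a_\lambda,\qquad d_j=\sum_{\lambda\in\tau^j}(b_\lambda-1).
\]
Then $\sum w_j=\ip\sigma\tau$ and $\sum d_j\le\rho h^2$, and $\tau^j$ meets at most $d_j$ other sets $\tau^i$. Each element of $\tau^j$ after the first weighs at most the average of the $h$ elements preceding it in the list. Hence
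\[
w_j+d_j\le4\theta h+2\rho h\le W:=6\theta h.
\]

We claim that the segments of $H'$ can be partitioned into groups $P$ so that the sets $\tau^j$, $j\in P$, are pairwise disjoint, and at least $w(P):=\sum_{j\in P}w_j$ segments of $H$ have a neighbour in $P$.

Put $D=\rho h$ and $D'=\lfloor(1-5\eta)D\rfloor\ge(1-6\eta)D$. Call $j$ \emph{needy} if $w_j>D'$ or $j$ has fewer than $D'$ neighbours. Call $j$ a \emph{helper} if $w_j\le D'-\eta D$ and $d_j\le D/\eta$. A segment which is not needy can form a group by itself, so we need only cover the needy segments.

We build the groups in turn. Each member of a group after the first will reserve $D'$ of its neighbours not yet reserved by that group. An unused segment is \emph{available} if it can do so and shares no value with the current group. While an unused needy segment remains, open a group $P$ with it and proceed in two stages:
\begin{enumerate}[label=(\arabic*)]
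\item add available needy segments until $|P|=1/\eta$ or there are none;
\item add available helpers until $w(P)\le(|P|-1)D'$.
\end{enumerate}
A completed group has the required properties. We must show that stage (2) cannot get stuck.

After stage (1) we have $w(P)\le W/\eta$, and each helper lowers $w(P)-(|P|-1)D'$ by at least $\eta D$. So a group receives at most $2W/(\eta^2D)$ helpers. Consequently both $\sum_{j\in P}d_j$ and the number of reserved segments stay at most $3W/\eta^3=\eta h$. By the hypothesis, with $I$ the set of unreserved segments, fewer than $\eta h$ segments have fewer than $D'$ unreserved neighbours. Thus at most $2\eta h$ unused segments are unavailable at any time.

In particular, once stage (1) ends with $|P|<1/\eta$, at most $2\eta h$ needy segments remain. So at most $\eta h+1+2\eta h\le4\eta h$ groups are ever opened. An available needy segment has $w_j>D'$, and helpers are added only while $w(P)>(|P|-1)D'$. Hence every group, completed or not, satisfies $w(P)\ge(|P|-2)D'$.

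Suppose stage (2) gets stuck. At most $\eta h$ segments have $d_j>D/\eta$. So all but $3\eta h$ of the unused segments have $w_j>D'-\eta D\ge(1-7\eta)D$. Adding the contributions of the groups gives
\[
\ip\sigma\tau=\sum_jw_j\ge(h-3\eta h-8\eta h)(1-7\eta)D\ge(1-18\eta)\rho h^2.
\]
This contradiction proves the claim.

By Lemmas~\ref{lem:conn} and~\ref{lem:block}, there is $B=\bigoplus_PB_P\in\mc W(H',\tau)$ in which each $B_P$ has the distinct eigenvalues $\tau^P$ and eigenvectors with no zero entry. The equation $AX=XB$ splits into the equations $AX_P=X_PB_P$. Since $\mc W(H,\sigma)$ is irreducible, it is enough to find, for each $P$ separately, some $A\in\mc W(H,\sigma)$ for which this equation has no nonzero solution $X_P$ vanishing on $F$.

Exactly $w(P)$ elements of $\sigma$ have their value in $\tau^P$. By the claim and Lemma~\ref{lem:deal}, some arrangement puts them in distinct segments with a neighbour in $P$. By Lemmas~\ref{lem:conn} and~\ref{lem:block}, there is a diagonal $A\in\mc W(H,\sigma)$ in which each of them sits at a vertex joined to $P$ by $F$. A nonzero row $v$ of $X_P$ would be an eigenvector of $B_P$ for the eigenvalue $A_{vv}$. Then $A_{vv}\in\tau^P$, so this row would have a zero entry, which is impossible.
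\end{proof}

\begin{theorem}\label{thm:main}
For every $\epsilon\in(0,1)$ there is a constant $C$ so that, if $C\log n/n\le p=p(n)\le1$, then with high probability $G=G(n,p)$ has the following property. For every multiset $\sigma$ of $n$ real numbers, with multiplicities $m_1,\dots,m_q$:
\begin{enumerate}
\item if $\sum m_i^2\le(1-\epsilon)pn^2$, then $\sigma$ is the spectrum of a matrix in $S(G)$ with the SSP;
\item if $\sum m_i^2\ge(1+\epsilon)pn^2$, then $\sigma$ is not the spectrum of any such matrix.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (b) follows from \eqref{eq:edge}, since $2|E(G)|+n=(1+o(1))pn^2$ with high probability.

For (a), choose $\eta\le\epsilon/25$ with $1/\eta$ an integer, and put $\theta=\eta^4/18$ and $p_0=\theta^2/16$. There is a finite subset of $(0,1)$ which contains, for each $p\in[p_0,1]$, some $p'$ with $(1-\epsilon/2)p\le p'\le p$. We can couple so that $G(n,p')\subseteq G$. So for $p\ge p_0$ the result follows from Proposition~\ref{prop:dense}, with $\epsilon/2$ in place of $\epsilon$, and Theorem~\ref{thm:super}.

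Assume now that $p<p_0$. Let $K$ be large in terms of $\epsilon$ and $\eta$, and let $C$ be large in terms of $K$. Put
\[
\ell=\lfloor\theta/\sqrt p\rfloor,\quad \rho=p\ell^2,\quad h=\lceil K\sqrt{\log n}\,\rceil,\quad s=h\ell,\quad t=\lfloor n/s\rfloor.
\]
Then $\ell\ge4$ and $\theta^2/2\le\rho\le\theta^2$. Also $s^2\le\theta^2h^2/p\le n/4$, so $t\ge\sqrt n\ge s$. Couple so that $G\supseteq G_1\cup G_2\cup G_3$, where the $G_i$ are independent random graphs with edge probabilities $\eta p$, $\eta p$ and $(1-2\eta)p$.

First we find the blocks. With high probability $G_1$ has a Hamilton path \cite{Posa}. Let $g=\min\{\ell,h^2\}$, and write $\ell=\ell_1+\dots+\ell_g$ with each $\ell_i\ge\lfloor\ell/g\rfloor$. Cut the path into $ght$ subpaths, forming sets $W_1,\dots,W_{gh}$ of $t$ subpaths each. The subpaths in $W_j$ have $\ell_{\lceil j/h\rceil}$ vertices, except that $n-st$ of those in $W_1$ have one more. Each subpath has at least $\ell/(2h^2)$ vertices. So pairs of subpaths are joined in $G_2$ independently, each with probability at least $\pi:=\eta\rho/(8h^4)$, and $\pi^h=n^{-o(1)}$. Apply Lemma~\ref{lem:layers} to the subpaths.

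In each resulting sequence, let $S_j$ be the union of the terms whose index is congruent to $j$ modulo $h$. It is connected, since its consecutive terms are joined. Each of the $g$ successive runs of $h$ terms provides an edge between any two segments, and these edges form a matching. So we have partitioned $V(G)$ into sets $Q_1,\dots,Q_t$ for which each $G[Q_i]$ is a block.

Next expose $G_3$. Pairs of segments in different blocks are joined in $G_3$ independently, each with probability at least $1-e^{-(1-2\eta)\rho}\ge(1-3\eta)\rho$. Fix two blocks and sets $I,J$ of at least $\eta h$ of their segments. By Chernoff's inequality, at least $(1-4\eta)\rho|I||J|+1$ pairs in $I\times J$ are joined, except with probability $e^{-ch^2}$, where $c>0$ depends only on $\eta$. There are at most $t^24^h$ choices. So for large $K$, with high probability this holds for all of them. Then every set $E(Q_i,Q_j)\setminus\{e\}$ satisfies the hypothesis on $F$ in Lemma~\ref{lem:pair}.

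Fix such a graph, and let $\sigma$ be as in (a). Apply Lemma~\ref{lem:split} with $R=(1-\epsilon)p(s+1)^2$, which exceeds $K_0\log n$ for large $K$. Since $ps^2=\rho h^2$, we have $(1+\eta)R\le(1-20\eta)\rho h^2$ for large $n$. So the parts $\sigma_i$ are admissible, and Lemma~\ref{lem:pair} applies to each pair of families $\mc W(G[Q_i],\sigma_i)$. By Lemma~\ref{lem:sum}(b), $\sigma$ is strongly realisable for $G$.
\end{proof}

\begin{remark}
The lower bound on $p$ has the right order. If $p=\frac12\log n/n$, then with high probability $G$ has an isolated vertex $v$. For $A\in S(G)$ with the SSP, the eigenvalue $A_{vv}$ must be simple. So no multiset whose multiplicities are all $2$ or $3$ is strongly realisable, although it has $\sum m_i^2\le3n=o(pn^2)$.
\end{remark}

\section{Applications}\label{sec:app}

We begin with the number of distinct eigenvalues. As in \cite{SSP}, let $q_S(G)\ge q(G)$ be the least number of distinct eigenvalues of a matrix in $S(G)$ with the SSP.

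\begin{corollary}\label{cor:q}
Fix $\epsilon\in(0,1)$. If $np/\log n\to\infty$, then with high probability $G=G(n,p)$ satisfies
\[
\left\lceil\frac{1-\epsilon}p\right\rceil\le q_S(G)\le\left\lceil\frac{1+\epsilon}p\right\rceil.
\]
In particular, the proportion of graphs on $[n]$ with $q(G)\le3$ tends to $1$.
\end{corollary}

\begin{proof}
A multiset with $k$ values has $\sum m_i^2\ge n^2/k$. If its multiplicities are as equal as possible, then $\sum m_i^2\le n^2/k+n$. Apply Theorem~\ref{thm:main} with $\epsilon/3$ in place of $\epsilon$. For the last statement take $p=1/2$ and $\epsilon=1/4$.
\end{proof}

A graph with at least one edge has $q(G)=2$ exactly when $S(G)$ contains an orthogonal projection. Since $k^2+(n-k)^2=\frac12n^2(1+(2k/n-1)^2)$, Theorem~\ref{thm:main} gives the following.

\begin{corollary}
Fix $p>1/2$ and $\epsilon>0$. With high probability $G=G(n,p)$ has $q(G)=2$, and $S(G)$ contains an orthogonal projection of every rank $k$ with
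\[
|2k/n-1|\le\sqrt{2p-1}-\epsilon.
\]
\end{corollary}

Next we return to joins. If $G$ and $H$ are arbitrary connected graphs, then $q(G\vee H)=2$ is guaranteed only when their orders differ by at most two \cite[Theorem~3.4 and Example~3.5]{LOS}. For a typical $G$, the graph $H$ may be much smaller.

\begin{corollary}
Fix $\epsilon\in(0,1)$. For almost all graphs $G$ of order $n$, we have $q(G\vee H)=2$ for every connected graph $H$ with $\epsilon n\le|V(H)|\le n$.
\end{corollary}

\begin{proof}
Let $k=|V(H)|$, and let $\Lambda$ be diagonal with $k$ distinct entries in $(-1,1)$. Let $\sigma$ consist of these entries and $n-k$ numbers $\pm1$, divided as evenly as possible. For large $n$ we have $\ip\sigma\sigma\le(1-\epsilon)n^2/2$. The proof of Proposition~\ref{prop:dense}, with $p=1/2$, gives a family for $(G,\sigma)$ containing $\bigoplus\mc E_{\sigma_i}$.

Since $k\ge2t$, the entries of $\Lambda$ fill a whole row in the proof of Lemma~\ref{lem:split}, so each $\sigma_i$ contains one of them. For each vertex $v$, the family thus contains a diagonal matrix $A$ with $(I-A^2)_{vv}\ne0$. A generic member $A\in S(G)$ has this property for all $v$.

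Let $U_0$ be an $n\times k$ matrix with orthonormal columns and $AU_0=U_0\Lambda$, and put $Y=(I-\Lambda^2)^{1/2}U_0\trans$. Then $Y\trans Y=I-A^2$, so no column of $Y$ is zero. Apply Theorem~\ref{thm:LOS} to these columns to obtain $U$. The matrix
\[
\begin{pmatrix}A&Y\trans U\trans\\UY&-U\Lambda U\trans\end{pmatrix}
\]
lies in $S(G\vee H)$, and its square is the identity.
\end{proof}

\begin{remark}\label{rem:open}
For matrices with the SSP, the number $3$ in Corollary~\ref{cor:q} cannot be lowered. By \eqref{eq:edge}, $q_S(G)=2$ requires $|E(G)|\ge n^2/4-n/2$. By the central limit theorem, this fails for a proportion of graphs tending to about $0.24$.

Our methods give no obstruction for matrices without the SSP. It would be interesting to know whether Theorem~\ref{thm:main}(b) holds for all matrices in $S(G)$, and whether a positive proportion of all graphs have $q(G)=2$.
\end{remark}

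\end{document}
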